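# Interacting particles crossing barriers: exact criteria for the first arrival time and reversal of the route taken

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ interacting Brownian particles in a potential energy landscape and ask when attraction delays, and repulsion hastens, the first arrival at a target. Simulations of two particles in a landscape with two routes recently suggested this rule. We give a necessary and sufficient condition for every attractive interaction to lower the long-time arrival rate. It holds at any temperature and interaction strength, and involves only the ground state of a single particle. For a repelling pair, we show that hard spheres are the worst case. When the single-particle survival probability is log-concave, as for Kramers' cubic barrier, the rule holds for the whole arrival-time distribution. In the two-route landscape itself, we prove that both halves of the rule have exceptions at every temperature. We also prove that attraction can reverse the choice of route. As the temperature tends to zero, an attracting pair always crosses first by the lower barrier, but three or more particles with suitable Gaussian attraction cross first by the higher one.

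## I. Introduction

Thermally activated passage over a barrier sets the pace of chemical reactions, nucleation and molecular transport [1,2]. Often several particles attempt the passage together and only the first to succeed matters. If they are independent, their survival probabilities multiply. Interactions destroy this factorization, and even the sign of their effect is then unclear.

Ahmad, Archer, Savel'ev and Mazza [3] simulated a pair of particles in a planar landscape offering a long route over a low barrier and a short route over a high one. They found that Gaussian attraction delays the first arrival and that repulsion generally hastens it. For one particle in such a landscape, the higher barrier can dominate at early times, while the lower one dominates at long times and low temperatures [4,5].

Analytical results support this rule in particular limits. Macroscopic fluctuation theory gives escape rates for lattice gases [6,7]. For mean-field diffusions at small noise, convex attraction raises the exit cost [8] and repulsion can lower it [9]. The closest result at finite $N$ and finite temperature is due to Bao [10]. He proved that repulsion cannot delay the first arrival at a planar target, relative to free diffusion, if the external force vanishes or points toward the target. That hypothesis excludes a barrier.

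Here we decide when the rule holds in a general confining landscape, with no limit taken in the temperature, particle number or coupling (Theorems 1–3). We then apply the results to the landscape of Ref. [3] (Theorem 4), and show that three attracting particles can prefer its higher barrier even as the temperature vanishes (Theorem 5).

Section II sets out the model. Section III contains the results and proofs, first for the arrival time and then for the route. Section IV summarizes the findings and their limits.

## II. Model

### A. Potential energy landscape

We set $k_B=1$ and $\beta=1/T$. The external potential $\phi$ on $\mathbb R^d$ is smooth and confining, meaning that $e^{-\beta\phi}$ is integrable and that $\phi$ and $\beta|\nabla\phi|^2/2-\nabla^2\phi$ tend to $+\infty$ at infinity. The target is a closed set with nonempty interior. Its complement $\Omega$ is connected and has a smooth boundary. Only the values of $\phi$ on $\overline\Omega$ affect the arrival time.

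The *two-route landscape* of Ref. [3] is

$$
\begin{aligned}
\phi(x,y)&=4(x^2+4y^2-1)^2-\frac x2-e^{-4(x-1/2)^2}G(y)+3e^{-4(x-1)^2-4y^2}+4e^{-10(x^2+y^2)},\\
G(y)&=2e^{-4(y-1/2)^2}+e^{-4(y+1/2)^2}.
\end{aligned}\tag{1}
$$

We take its stationary points from Ref. [3], where they are given to three decimals. The minima are $A=(0.413,-0.471)$ and $E=(0.436,0.460)$. The saddles are $B=(-0.984,0.000)$ and $D=(0.710,-0.022)$, and there is a maximum near the origin. The target is the disc of radius $0.1$ about $E$. We use two features of this description:

- **(L1)** $A$ is the lowest point of the half-plane $y\le0$, and $-0.815<\phi(A)<-0.814$.
- **(L2)** The lowest path from $A$ to the target has its highest point at $B$, and $\phi(B)<0.497$.

The barriers are $\Delta_B=\phi(B)-\phi(A)\approx1.3$ and $\Delta_D=\phi(D)-\phi(A)\approx2.7$.

### B. Interparticle potential

Let $r_{ij}=|\boldsymbol x_i-\boldsymbol x_j|$. The interaction energy $W$ is a bounded smooth function of the variables $r_{ij}^2$, and we write $W_{ij}=\partial W/\partial(r_{ij}^2)$. We call $W$ *attractive* if all $W_{ij}\ge0$ and *repulsive* if all $W_{ij}\le0$.

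This class contains many-body forces as well as pair sums $W=\sum_{i<j}V(r_{ij})$. In particular, it contains the Gaussian potential

$$
V_G(r)=\varepsilon_G\,e^{-r^2/\lambda_G^2},\tag{2}
$$

which is attractive for $\varepsilon_G<0$ and repulsive for $\varepsilon_G>0$.

### C. Stochastic dynamics

The particles obey

$$
d\boldsymbol x_i=-\nabla_iU\,dt+\sqrt{2T}\,d\boldsymbol B_i,\qquad U=\sum_{i=1}^N\phi(\boldsymbol x_i)+W,
$$

where the $\boldsymbol B_i$ are independent Brownian motions. Let $t_{(1)}$ be the first time at which any particle reaches the target. The arrival rate is

$$
k(W)=-\lim_{t\to\infty}t^{-1}\ln\mathrm{Prob}(t_{(1)}>t).
$$

It is the inverse of the decay time fitted in Ref. [3].

Since the dynamics is reversible, $k(W)$ is the lowest Dirichlet eigenvalue on $\Omega^N$. With $w=e^{-\beta W}$ and $d\mu=\prod_ie^{-\beta\phi(\boldsymbol x_i)}d\boldsymbol x_i$, the Rayleigh principle gives

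$$
k(W)=\inf_f\frac{\mathcal A_w(f)}{\mathcal B_w(f)},\qquad
\mathcal A_w(f)=T\!\int|\nabla f|^2w\,d\mu,\qquad
\mathcal B_w(f)=\int f^2w\,d\mu .\tag{3}
$$

The trial functions vanish whenever a particle is in the target. Confinement makes the spectrum discrete, and connectedness makes the lowest eigenvalue simple.

### D. Single-particle densities

Let $\mathcal L=T\nabla^2-\nabla\phi\cdot\nabla$. Let $u>0$ be its Dirichlet ground state on $\Omega$, so that $\mathcal Lu=-k_1u$, normalized by $\int u^2e^{-\beta\phi}=1$. For independent particles the ground state is $f_0=\prod_iu(\boldsymbol x_i)$, and $k(0)=Nk_1$.

We define two probability densities on $\Omega$:

$$
p=u^2e^{-\beta\phi},\qquad q=\frac{T}{k_1}|\nabla u|^2e^{-\beta\phi}.\tag{4}
$$

The *well density* $p$ describes a particle conditioned never to arrive. The *bottleneck density* $q$ weights the places where the prospect of survival changes quickly.

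We write $\langle\cdot\rangle_P$ for the average over $N$ independent positions drawn from $p$. The average $\langle\cdot\rangle_Q$ is the same, except that one position, chosen uniformly at random, is drawn from $q$.

## III. Results and discussion

We first treat the arrival time in a general landscape. We then turn to the arrival time and the route in the landscape (1).

### A. General landscapes

#### 1. Attraction

**Theorem 1.** *For every $N\ge2$, $T>0$ and $W$,*

$$
k(W)\le Nk_1\,\frac{\langle e^{-\beta W}\rangle_Q}{\langle e^{-\beta W}\rangle_P}.\tag{5}
$$

*The following statements are equivalent.*

*(i) $k(W)\le Nk_1$ for every attractive $W$.*

*(ii) $\langle g\rangle_Q\le\langle g\rangle_P$ for every bounded smooth function $g$ of the $r_{ij}^2$ that is nonincreasing in each of them.*

*If (ii) fails, then some attractive interaction has $k(W)>Nk_1$ and some repulsive interaction has $k(W)<Nk_1$.*

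*For $N=2$, condition (ii) is equivalent to*

$$
\mathrm{Prob}(|\boldsymbol Z-\boldsymbol Y|>r)\ge\mathrm{Prob}(|\boldsymbol X-\boldsymbol Y|>r)\quad\text{for all }r>0,\tag{6}
$$

*where $\boldsymbol X,\boldsymbol Y\sim p$ and $\boldsymbol Z\sim q$ are independent.*

Thus attraction of every shape and strength slows a pair exactly when the particles are stochastically farther apart with one of them at the bottleneck than with both in the well.

*Proof.* For any bounded $g$, Eq. (4) gives

$$
\mathcal A_g(f_0)=Nk_1\langle g\rangle_Q,\qquad \mathcal B_g(f_0)=\langle g\rangle_P .\tag{7}
$$

Using $f_0$ in Eq. (3) proves Eq. (5). If $W$ is attractive, $e^{-\beta W}$ is nonincreasing in every distance, so (ii) implies (i).

Suppose now that (ii) fails for some $g$, so that $c=Nk_1(\langle g\rangle_Q-\langle g\rangle_P)>0$. For small $|s|$, set $W_s=-T\ln(1+sg)$. This interaction is attractive for $s>0$ and repulsive for $s<0$. For $f$ normalized by $\mathcal B_1(f)=1$,

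$$
\frac{\mathcal A_{1+sg}(f)}{\mathcal B_{1+sg}(f)}-Nk_1
=\frac{[\mathcal A_1(f)-Nk_1]+s[\mathcal A_g(f)-Nk_1\mathcal B_g(f)]}{1+s\mathcal B_g(f)}.\tag{8}
$$

Taking $f=f_0$ gives $k(W_s)-Nk_1\le cs+o(s)$.

For the reverse inequality, take the normalized nonnegative minimizer $f_s$ for $W_s$. Because $g$ is bounded, the perturbed and unperturbed quotients differ by a factor $1+O(s)$, uniformly in $f$. Hence $\mathcal A_1(f_s)\to Nk_1$. The spectral gap then gives $f_s\to f_0$ in the norm $(\mathcal A_1+\mathcal B_1)^{1/2}$.

In Eq. (8), the first bracket is nonnegative and the second tends to $c$. Therefore

$$
k(W_s)=Nk_1+cs+o(s)
$$

for both signs of $s$. This proves both claims about the failure of (ii), and in particular that (i) implies (ii).

For $N=2$, a nonincreasing $g$ is a constant plus a positive mixture of the indicators $\mathbf 1_{\{r_{12}\le r\}}$. Each such indicator is a bounded limit of smooth nonincreasing functions. This gives Eq. (6). ∎

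The two halves of the rule are therefore linked: if every repulsion hastens the arrival, then every attraction delays it. The bound (5) needs only $e^{-\beta W}$ to be bounded, so it also applies to the Lennard-Jones potential.

#### 2. Repulsion

For $N=2$, let $k_{\rm HS}(\sigma)$ be the rate for hard spheres of diameter $\sigma\ge0$. It is given by Eq. (3) with $w=\mathbf 1_{\{r_{12}>\sigma\}}$.

**Theorem 2.** *For $N=2$ and every $T>0$,*

$$
\inf_{V\ \mathrm{repulsive}}k(V)=\inf_{\sigma\ge0}k_{\rm HS}(\sigma).
$$

*Hence $k(V)\ge2k_1$ for every repulsive $V$ if and only if $k_{\rm HS}(\sigma)\ge2k_1$ for every $\sigma$.*

*Proof.* Let $m=\inf_\sigma k_{\rm HS}(\sigma)$. For repulsive $V$, the weight $w=e^{-\beta V}$ has $w'\ge0$, and for $r>0$,

$$
w(r)=w(0)+\int_0^\infty\mathbf 1_{\{r>\sigma\}}\,w'(\sigma)\,d\sigma .
$$

The quantity $\mathcal A_w(f)-m\mathcal B_w(f)$ is linear in $w$ and nonnegative for each step weight. It is thus nonnegative for $w$, which gives $k(V)\ge m$.

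Conversely, approximate a step weight boundedly by smooth, positive, nondecreasing weights $e^{-\beta V_n}$. For each fixed $f$, the quotient in Eq. (3) converges. Hence $\limsup_nk(V_n)\le k_{\rm HS}(\sigma)$. ∎

#### 3. Arrival-time distribution

Let $S(t,\boldsymbol x)$ be the probability that a single particle started at $\boldsymbol x$ has not arrived by time $t$.

**Theorem 3.** *Suppose that $\Omega$ is convex and that $\ln S(t,\cdot)$ is concave for each $t$. Then for all $N$, $t$ and starting points $\boldsymbol x_i\in\Omega$,*

$$
\mathrm{Prob}(t_{(1)}>t)\ge\prod_{i=1}^NS(t,\boldsymbol x_i)\tag{9}
$$

*if $W$ is attractive. The opposite inequality holds if $W$ is repulsive. The hypothesis holds at every temperature in each of the following cases:*

*(a) $\phi$ is quadratic and $\Omega$ is convex, in any dimension.*

*(b) $d=1$, $\Omega=(-\infty,L)$, and $\phi'''\le0$ on $\Omega$.*

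Case (b) includes Kramers' cubic barrier $x^2/2-x^3/3$ for any $L$. It also includes the double well $(x^2-1)^2$ for $L\le0$ and the Morse potential $(1-e^{-x})^2$ for $L\le\ln4$.

A product comparison of this type was obtained by Bao [10] for repulsion without a barrier. Preservation of log-concavity goes back to Refs. [11,12]; see Ref. [13] for the harmonic case and Ref. [14] for related one-dimensional results. We include a short verification.

*Proof.* For $s<\min(t,t_{(1)})$, set $M_s=\prod_iS(t-s,\boldsymbol x_i(s))$. Since $\partial_tS=\mathcal LS$, Itô's formula shows that the drift of $M$ is

$$
-2M_s\sum_{i<j}W_{ij}\,(\boldsymbol x_i-\boldsymbol x_j)\cdot\big[\nabla\ln S(t-s,\boldsymbol x_i)-\nabla\ln S(t-s,\boldsymbol x_j)\big].
$$

By concavity, each scalar product is nonpositive. Also $0\le M\le1$. So $M$ is a submartingale for attractive $W$ and a supermartingale for repulsive $W$. Its terminal value is almost surely $\mathbf 1_{\{t_{(1)}>t\}}$. Taking expectations gives Eq. (9) and its opposite.

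To verify (a) and (b), write $b=-\nabla\phi$. The survival probabilities of the Euler scheme with step $\delta$ satisfy

$$
S_0=\mathbf 1_\Omega,\qquad S_{n+1}(\boldsymbol x)=\mathbf 1_\Omega(\boldsymbol x)\,(\Gamma*S_n)\big(\boldsymbol x+\delta b(\boldsymbol x)\big),
$$

where $\Gamma$ is the centered Gaussian density with variance $2T\delta$ per coordinate. Products and convolutions of log-concave functions are log-concave [11].

In case (a), the map $\boldsymbol x+\delta b(\boldsymbol x)$ is affine, so every $S_n$ is log-concave.

In case (b), first replace $b$ outside $[-R,L]$ by its tangent lines at the endpoints. The modified $b$ is convex and Lipschitz, so $x+\delta b(x)$ is convex and increasing for small $\delta$. By induction, every $S_n$ is nonincreasing and log-concave.

As $\delta\to0$, the Euler paths converge uniformly in probability. The survival probabilities also converge, because a diffusion path that touches $\partial\Omega$ almost surely crosses it at once. In case (b) we finally let $R\to\infty$, using the absence of explosion. Log-concavity is preserved under these pointwise limits. ∎

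### B. The two-route landscape

#### 1. Arrival time

**Theorem 4.** *In the landscape (1), the following statements hold.*

*(a) At every $T>0$, condition (6) fails. Hence some purely attractive pair potential has $k>2k_1$.*

*(b) For $N=2$, every $T>0$ and every $\lambda_G$, strong Gaussian repulsion drives the rate to zero:*

$$
k\le\exp\!\Big[-\big(\tfrac72-o(1)\big)\beta\lambda_G^4(\ln\varepsilon_G)^2\Big]\qquad(\varepsilon_G\to+\infty).\tag{10}
$$

*(c) For every fixed $\varepsilon_G<0$ and $\lambda_G$, there is $c>0$ such that, for each $N\ge2$,*

$$
k/k_1\le e^{-\beta[(N-1)c-o(1)]}\qquad(T\to0).
$$

*Proof.* We use two consequences of the quartic confinement. First, as $r\to\infty$,

$$
\int_{|\boldsymbol x|>r}(1+|\boldsymbol x|)^2e^{-\beta\phi}\,d\boldsymbol x\le e^{-\beta(4-o(1))r^4}.\tag{11}
$$

Second, let $\boldsymbol x_1$ and $\boldsymbol x_2$ lie in the open unit discs centered at $(r/2+1,0)$ and $(-r/2-1,0)$, respectively. Then

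$$
r_{12}>r,\qquad\phi(\boldsymbol x_1)+\phi(\boldsymbol x_2)=\tfrac12r^4+O(r^3).\tag{12}
$$

*(a)* We first show that $q/p\to0$ at infinity. For large $|\boldsymbol x|$, Eq. (1) gives

$$
\operatorname{Hess}\phi\ge(16|\boldsymbol x|^2-C)I,\qquad \boldsymbol x\cdot\nabla\phi\le256|\boldsymbol x|^4+C|\boldsymbol x|.
$$

Differentiating the eigenvalue equation gives $\mathcal L\nabla u=(\operatorname{Hess}\phi-k_1)\nabla u$. Kato's inequality then yields, in the weak sense,

$$
\mathcal L|\nabla u|\ge\kappa|\nabla u|,\qquad\kappa=16|\boldsymbol x|^2-C-k_1.
$$

The function $\psi=M|\boldsymbol x|^{-1/32}$ satisfies $\mathcal L\psi\le(8|\boldsymbol x|^2+O(|\boldsymbol x|^{-1}))\psi$. We can therefore choose $R>1$ so that $\kappa\ge1$ and $\mathcal L\psi\le\kappa\psi$ for $|\boldsymbol x|\ge R$. We then choose $M$ so that $\psi>|\nabla u|$ on $|\boldsymbol x|=R$.

Set $\zeta=(|\nabla u|-\psi)_+$ outside this circle and $\zeta=0$ inside. Then $\zeta\in L^2(e^{-\beta\phi})$ and $\mathcal L\zeta\ge\zeta$ weakly. Multiplying by $\zeta\eta^2e^{-\beta\phi}$, with $\eta$ a compactly supported cutoff, and integrating by parts gives

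$$
\int\zeta^2\eta^2e^{-\beta\phi}\le T\int\zeta^2|\nabla\eta|^2e^{-\beta\phi}.
$$

Removing the cutoff shows that $\zeta=0$. Thus $|\nabla u|\to0$ at infinity, and $u\le C(1+|\boldsymbol x|)$.

Moreover, $u>0$, $\mathcal Lu\le0$, and the diffusion is recurrent. Optional stopping therefore gives $u\ge\min_{|\boldsymbol x|=R}u>0$ outside the circle. Hence $q/p\to0$.

Choose $R_0$ such that $q\le p/2$ for $|\boldsymbol x|>R_0$. Splitting according to whether $|\boldsymbol Z|>R_0$ gives

$$
\mathrm{Prob}(|\boldsymbol Z-\boldsymbol Y|>r)\le\tfrac12\mathrm{Prob}(|\boldsymbol X-\boldsymbol Y|>r)+\mathrm{Prob}(|\boldsymbol Y|>r-R_0).
$$

By Eq. (11), the last term is at most $e^{-\beta(4-o(1))r^4}$. By Eq. (12), $\mathrm{Prob}(|\boldsymbol X-\boldsymbol Y|>r)\ge e^{-\beta(1/2+o(1))r^4}$. So Eq. (6) fails for large $r$, and Theorem 1 applies.

*(b)* Put $\sigma=\lambda_G\sqrt{\ln\varepsilon_G}$, so that $V_G(r)=e^{(\sigma^2-r^2)/\lambda_G^2}$. In Eq. (3), use $f=\chi(\boldsymbol x_1)\chi(\boldsymbol x_2)$, where $\chi$ is smooth, vanishes on the target, and equals $1$ for $|\boldsymbol x|\ge1$.

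Since $V_G\le1$ beyond $\sigma$, Eq. (12) gives $\mathcal B_w(f)\ge e^{-\beta(1/2+o(1))\sigma^4}$.

In $\mathcal A_w(f)$, one particle lies in the unit disc. If the other has $|\boldsymbol x|\le\sigma-2$, then $r_{12}\le\sigma-1$, and $V_G\ge e^{(2\sigma-1)/\lambda_G^2}$ exceeds any multiple of $\sigma^4$ for large $\sigma$. Otherwise Eq. (11) applies. Hence $\mathcal A_w(f)\le e^{-\beta(4-o(1))\sigma^4}$, and Eq. (10) follows.

*(c)* Shift the potential to $\widetilde V=V_G-V_G(0)$, which is positive except at $r=0$. Let $\mathcal O$ be the component of $\{\phi<\phi(B)\}$ containing $A$. Define $c$ as the minimum of

$$
\phi(\boldsymbol x)-\phi(A)+\widetilde V(|\boldsymbol x-\boldsymbol z|)
$$

over $\boldsymbol x,\boldsymbol z\in\overline{\mathcal O}$ with $\phi(\boldsymbol z)\ge\phi(A)+\Delta_B/2$. The expression could vanish only if $\boldsymbol x=\boldsymbol z=A$, which is excluded. So $c>0$ by compactness.

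For small $\delta>0$, use $f=\prod_i\chi(\boldsymbol x_i)$, where $\chi$ is supported in $\mathcal O$ and equals $1$ on the part where $\phi\le\phi(B)-\delta$. The denominator in Eq. (3) is at least $e^{-\beta(N\phi(A)+o(1))}$. Wherever $\nabla f\ne0$,

$$
U\ge\phi(B)-\delta+(N-1)(\phi(A)+c).
$$

Since $\delta$ is arbitrary, $k\le e^{-\beta[\Delta_B+(N-1)c-o(1)]}$. The classical Arrhenius law for the lowest Dirichlet eigenvalue, $k_1=e^{-\beta(\Delta_B+o(1))}$ [15,16], completes the proof. ∎

Part (c) establishes, at low temperature and for every $N$, the slowing by Gaussian attraction seen in Ref. [3]. Parts (a) and (b) show that neither half of the rule holds for all interactions. The attraction found in (a) acts on rare, widely separated configurations, and we do not claim that its effect is large. In (b), by contrast, the arrival time grows without bound, because each particle must push its partner far up the confining wall to reach the target.

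#### 2. Choice of route

To pass from $A$ to the target, a particle must cross the $x$ axis. We call the half-axis $x\le0$ the *$B$ side* and the half-axis $x\ge0$ the *$D$ side*.

**Theorem 5.** *Start all particles at $A$, and let $T\to0$ with the potentials fixed. The following statements hold with probability tending to one.*

*(a) For $N=2$ and any attractive interaction, the first particle to reach the axis does so on the $B$ side.*

*(b) For any $N\ge3$ and Gaussian attraction with*

$$
\lambda_G\ge3,\qquad\varepsilon_G=-\frac{2\lambda_G^2}{N-1},\tag{13}
$$

*the first particle to reach the axis does so on the $D$ side. Indeed, before $t_{(1)}$ no particle touches the $B$ side while all the others are in $y\le0$.*

For example, (b) covers $N=3$, $\varepsilon_G=-9$ and $\lambda_G=3$. The higher barrier then wins although it is about twice the lower one and the waiting time is unrestricted. The reason is that a particle on the long route must either stretch its bonds much further or drag its companions uphill.

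The proof rests on a standard capacity estimate [15,17], which we derive in the form needed.

**Lemma.** *Suppose that a path joins the initial configuration $\boldsymbol a$ to one with a particle in the interior of the target, and that $U\le h$ along it. For any $h'>h$, the probability that $U$ reaches $h'$ before $t_{(1)}$ tends to zero as $T\to0$.*

*Proof.* By lowering $h'$, we may assume that it is a regular value of $U$. Put $\delta=(h'-h)/4$. Let $K$ be a small closed ball in configuration space around the end of the path, on which that particle remains in the target. Let $\mathcal N$ be a smooth, bounded, connected neighborhood of $K$ and the path, on which $U<h+\delta$.

Let $H$ be the probability of reaching $\{U\ge h'\}$ before $K$. It suffices to show that $H(\boldsymbol a)\to0$. The function $H$ minimizes $\int|\nabla H|^2e^{-\beta U}$ subject to $H=0$ on $K$ and $H=1$ on $\{U\ge h'\}$. A trial function of $U$ alone, rising from $0$ to $1$ on $[h'-\delta,h']$, bounds this integral by $Ce^{-\beta(h'-\delta)}$.

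It follows that $\int_{\mathcal N}|\nabla H|^2\le Ce^{-2\beta\delta}$. Since $H=0$ on $K$, Poincaré's inequality gives the same bound for $\int_{\mathcal N}H^2$.

On the ball of radius $T$ about $\boldsymbol a$, the equation $\nabla^2H=\beta\nabla U\cdot\nabla H$ has bounded coefficients after rescaling to the unit ball. The interior elliptic estimate therefore gives $H(\boldsymbol a)^2\le CT^{-Nd}e^{-2\beta\delta}\to0$. ∎

*Proof of Theorem 5(a).* Normalize $W$ to vanish at contact, so that $W\ge0$. Moving both particles together over $B$ gives a path with $U\le2\phi(B)<0.994$.

We claim that $\phi(x,0)\ge1.82$ for all $x\ge0$. For $x\le0.4$ and for $x\ge1.4$, this follows by bounding the terms of Eq. (1) separately. In between, direct evaluation gives these lower bounds:

| $x$ | 0.4 | 0.5 | 0.55 | 0.6 | 0.65 | 0.7 | 0.75 | 0.8 |
|---|---|---|---|---|---|---|---|---|
| $\phi(x,0)\ge$ | 3.08 | 2.32 | 2.10 | 1.96 | 1.89 | 1.87 | 1.88 | 1.91 |

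| $x$ | 0.85 | 0.9 | 1.0 | 1.1 | 1.2 | 1.3 | 1.4 |
|---|---|---|---|---|---|---|---|
| $\phi(x,0)\ge$ | 1.95 | 1.99 | 2.09 | 2.24 | 2.57 | 3.26 | 4.52 |

The second derivative of $e^{-ct^2}$ lies in $[-2c,4ce^{-3/2}]$. Hence, on this interval,

$$
\partial_x^2\phi(x,0)\le78.1+8.9+10.8+35.8<134 .
$$

Between neighboring nodes, $\phi$ can therefore fall below the smaller endpoint value by at most $0.042$ for spacing $0.05$, and by at most $0.168$ for spacing $0.1$. This proves the claim.

If the axis is first reached on the $D$ side, the partner is still in $y\le0$. By (L1), $U\ge1.82-0.815>1$ at that moment. The Lemma with $h=0.994$ and $h'=1$ completes the proof. ∎

*Proof of Theorem 5(b).* Shift the pair potential to vanish at contact, and subtract the constant $(N-3)\phi(A)$ from $U$. By Eq. (13), the pair potential is then $v(r)/(N-1)$, where

$$
v(r)=2\lambda_G^2\big(1-e^{-r^2/\lambda_G^2}\big),\qquad 2r^2-\frac{r^4}{9}\le v(r)\le2r^2 .
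$$

We construct a path through the $D$ side with $U\le1.06$. We then show that $U\ge1.10$ whenever one particle is on the $B$ side and all others are in $y\le0$. The Lemma then gives the theorem.

*Step 1: the path.* Keep $N-1$ particles at $A$ and move the remaining one. When it is at $\boldsymbol x$,

$$
U\le\phi(\boldsymbol x)+2|\boldsymbol x-A|^2+2\phi(A).
$$

Move it vertically from $A$ to the ellipse $x^2+4y^2=1$, and along the lower arc to $x=0.7$. Continue vertically to the upper arc, and along that arc to $x=0.44$. The endpoint is inside the target. The bounds below allow an error of $0.001$ in each coordinate of $A$.

On the segment $x=0.7$ we have $4y^2\le0.51$. The arithmetic–geometric mean inequality gives $G(y)\ge2\sqrt2\,e^{-1-4y^2}$. Therefore

$$
\phi\le4(0.51-4y^2)^2+0.887\le1.928-8.16y^2 .
$$

Also $2|\boldsymbol x-A|^2\le2(0.288)^2+2(|y|+0.472)^2$. The sum of these two bounds is at most

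$$
2.540+1.888|y|-6.16y^2\le2.685 .
$$

On the rest of the path, $0.41\le x\le0.7$ and $0.357\le|y|\le0.472$. There the terms of Eq. (1) other than the $G$ term sum to at most $1.3$. On the lower part, $2|\boldsymbol x-A|^2\le0.2$. On the upper part, $2|\boldsymbol x-A|^2\le1.87$, while the $G$ term is below $-1.5$. Both totals are below $2.685$.

Hence $U\le2.685-1.628<1.06$ along the whole path.

*Step 2: reduction on the $B$ side.* Let one particle be at $\boldsymbol z=(-a,0)$ with $a\ge0$, and let the others be in $y\le0$. Discard the nonnegative interactions among the others. By (L1), $(N-3)[\phi(\boldsymbol x_j)-\phi(A)]\ge0$, so

$$
U\ge\phi(\boldsymbol z)+\min_{\boldsymbol x:\,y\le0}\big[2\phi(\boldsymbol x)+v(|\boldsymbol x-\boldsymbol z|)\big].\tag{14}
$$

At $\boldsymbol z$, the $G$ term has magnitude $3e^{-2-4a-4a^2}$. This is below $4e^{-10a^2}$ for $a\le1$ and below $0.001$ for $a\ge1$. Thus

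$$
\phi(\boldsymbol z)\ge4(1-a^2)^2+\frac a2-0.001\ge0.483 .\tag{15}
$$

If $|\boldsymbol x-\boldsymbol z|^2\ge1.25$, then $v\ge2.326$, and the expression in Eq. (14) is at least $0.483-1.63+2.326>1.10$.

Otherwise $v\ge2|\boldsymbol x-\boldsymbol z|^2-0.174$. It therefore suffices to prove that

$$
J:=\phi(\boldsymbol z)+2\phi(\boldsymbol x)+2|\boldsymbol x-\boldsymbol z|^2\ge1.28 .\tag{16}
$$

*Step 3: three elementary bounds.* First, $G(y)\le1.18$ for $y\le0$. On $[-0.14,0]$ both terms of $G$ are convex, and the endpoint values are below $1.11$. On $[-0.25,-0.14]$, $[-0.4,-0.25]$ and $(-\infty,-0.4]$, the termwise maxima sum to at most $1.168$, $1.172$ and $1.079$.

Second,

$$
1.18\,e^{-4(x-1/2)^2}\le0.6(x+1)^2+0.002 .\tag{17}
$$

For $x\le-0.8$, the left side is below $0.002$. For $x\ge-0.8$, the ratio $e^{-4(x-1/2)^2}/(x+1)^2$ is largest at $x=(\sqrt5-1)/4$, where it is below $0.505$.

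Third, completing the square in $x^2+4y^2-1$ gives

$$
8(x^2+4y^2-1)^2+2y^2\ge\frac{1-x^2}{2}-\frac1{128}.\tag{18}
$$

*Step 4: proof of Eq. (16).* If $x\le-1$, then $\phi(\boldsymbol x)>0.499$, so $J>1.48$.

For $-1\le x\le1/2$, drop the positive Gaussians in $\phi(\boldsymbol x)$ and combine Eqs. (15), (17) and (18). This gives

$$
J\ge4(1-a^2)^2+2a^2+\frac a2+0.3x^2+(4a-3.4)x-0.713 .\tag{19}
$$

For $x\ge1/2$, use the constant $1.18$ in place of the right side of Eq. (17). The resulting lower bound has $x$ derivative $3x-1+4a>0$, and at $x=1/2$ it exceeds the bound (19). So it remains only to estimate Eq. (19) for $-1\le x\le1/2$.

If $a\le0.6$, then $(1-a^2)^2\ge1-a$, and the right side of Eq. (19) decreases in $x$. Setting $x=1/2$ gives

$$
J\ge2a^2-1.5a+1.662\ge1.38 .
$$

If $a\ge0.6$, then $4(1-a^2)^2\ge10(1-a)^2$. Minimizing the resulting quadratic in $a$ gives

$$
J\ge9.287-\frac{(19.5-4x)^2}{48}+0.3x^2-3.4x\ge1.365-0.15x-\frac{x^2}{30}\ge1.28 .
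$$

This proves Eq. (16), and hence $U\ge1.10$ on the $B$ side. The Lemma with $h=1.06$ and $h'=1.10$ finishes the proof. ∎

## IV. Concluding remarks

We have determined when the rule that attraction delays and repulsion hastens the first arrival is valid, and have shown that interactions can change which barrier is crossed. There are three main findings.

(i) At any temperature, the attractive half of the rule is equivalent to an ordering of distances under two single-particle densities. For a pair, the repulsive half reduces to hard spheres. Log-concavity of the survival probability gives both halves for the entire arrival-time distribution.

(ii) In the landscape of Ref. [3], any fixed Gaussian attraction slows the arrival exponentially at low temperature. Nevertheless, both halves of the rule have exceptions at every temperature, and strong Gaussian repulsion makes the arrival arbitrarily slow.

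(iii) In that landscape, attraction can make the higher barrier the site of the first crossing with probability tending to one. Three is the smallest number of particles for which this happens.

The results have some limits. For $N\ge3$, the condition in Theorem 1 is sufficient for pair potentials, but its necessity is proved within the larger class that includes many-body attraction. Theorem 5 concerns the first crossing, and does not track crossings made while another particle is in the upper half-plane. The exceptions in Theorems 4 and 5 are obtained for parameters beyond those simulated in Ref. [3], so they do not conflict with the data reported there. Finding the shortest interaction range that still reverses the route is a natural next step.
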